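\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\def\PP{{\mathbf P}}\def\CC{{\mathbf C}}\def\ZZ{{\mathbf Z}}
\def\bI{{\mathbf I}}\def\bJ{{\mathbf J}}\def\bR{{\mathbf R}}
\def\O{{\mathcal O}}\def\T{{\mathcal T}}\def\E{{\mathcal E}}
\def\H{{\mathcal H}}\def\F{{\mathcal F}}\def\I{{\mathcal I}}
\def\A{{\mathcal A}}\def\B{{\mathcal B}}\def\C{{\mathcal C}}
\def\K{{\mathcal K}}\def\M{{\mathcal M}}\def\N{{\mathcal N}}
\def\W{{\mathcal W}}\def\V{{\mathcal V}}\def\Q{{\mathcal Q}}
\def\cS{{\mathcal S}}\def\cP{{\mathcal P}}
\def\ot{\otimes}
\def\Pic{\operatorname{Pic}}\def\Gr{\operatorname{Gr}}

\begin{document}

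\title[Resolutions of $K3$ models in scrolls]{Resolutions of $K3$ projective
models in scrolls for arbitrary Clifford divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A projective model of a complex $K3$ surface of positive, non-general Clifford
index lies in a rational normal scroll, defined by a pencil in the linear system
of a Clifford divisor $D$. For every value of $D^2$ we compute the Betti numbers
of all members of a general pencil, singular ones included, and decide when they
are constant.

We then show that every such model has a resolution inside its scroll, without
either of the hypotheses in the structure theorem of Johnsen and Knutsen.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a complex $K3$ surface and $L$ a base point free line bundle with
$L^2=2g-2>0$. The image $S'$ of $\varphi_L:S\to\PP^g$ is the projective model of
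$(S,L)$. For $3\le g\le10$ the general model is a complete intersection in a
homogeneous variety \cite{Mu2}. Special models have another description, which is
available in every genus.

By a theorem of Green and Lazarsfeld \cite{GL}, the smooth curves in $|L|$ share
one Clifford index $c$, and when $c<\lfloor\frac{g-1}2\rfloor$ it is computed by a
divisor $D$ on $S$. We assume throughout that $0<c<\lfloor\frac{g-1}2\rfloor$, and
take $D$ to be a free Clifford divisor in the sense of Johnsen and Knutsen
\cite{JK}. The spans of the members of a pencil $\{D_\lambda\}\subseteq|D|$ fill
out a rational normal scroll $\T\supset S'$, which is singular when $D^2>0$. It is
the image of a projective bundle $\T_0$ over $\PP^1$, in which the curves
$\varphi_L(D_\lambda)$ form a surface $S''$. Write $\H$ for the hyperplane class
of $\PP^g$ and $\F$ for the class of a fibre.

The structure theorem of \cite[Props.\ 7.2, 8.23 and 8.29]{JK} has two hypotheses.
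\emph{If} all the $\varphi_L(D_\lambda)$ have the same Betti numbers, Schreyer's
construction \cite{Sc} resolves $\O_{S''}$ by extensions of line bundles
$\O(a\H+b\F)$. \emph{If} moreover all $b\ge-1$, this gives a resolution of
$\O_{S'}$ on $\T$. The first hypothesis is treated there for $D^2\le4$, whereas
$D^2$ can be as large as $c+2$. The second is verified for $D^2=0$, $c\le3$, and
for $D^2=2$, $c=1$. Recently Lee, Li and Park \cite{LLP} computed the Betti numbers
of a smooth curve $X$ whose Brill--Noether loci of pencils have the expected
dimension, when $H^1(L\ot\omega_X^{-1})=0$. Their formula is the one we find on the
general fibre when $L\not\sim2D$. The first hypothesis, however, is a question about
the singular fibres.

Our results hold for all $g$, $c$ and $D$ as above.
\begin{itemize}
\item We give closed formulas for the Betti numbers of every integral member of
$|D|$ and of every member of a general pencil (Theorem \ref{betti}).
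\item On a general pencil they are constant if and only if $D^2\le2$ or there is no
class $\delta$ with $\delta^2=-2$, $\delta.D=0$, $\delta.L=2$. This holds whenever
$D^2$ is minimal (Corollary \ref{constant}).
\item For every pencil, with constant Betti numbers or not, $S''$ has a resolution
in $\T_0$ with the least possible ranks, and $S'$ has a resolution in $\T$ of the
same shape and length (Theorem \ref{resol}). The two have the same ranks, up to
corrections $\varepsilon_i$ which vanish unless $c<i\le c+\frac14(D^2-2)$. In
particular there are no corrections for $D^2\le4$.
\end{itemize}
Each of the two hypotheses can fail. The first already fails for some $D$ with
$D^2=4$, so that \cite[Cor.\ 8.18]{JK} needs the condition on $\delta$ (Example
\ref{conic}). The second fails for special pencils in genus $29$ (Example
\ref{genus29}). We do not determine the individual twists $b$, and for $D^2\ge6$
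we do not prove that the $\varepsilon_i$ vanish for a \emph{general} pencil.

We study syzygies on Hilbert schemes, following Voisin \cite{Vo} and Ein and
Lazarsfeld \cite{EL}. The use of the Buchsbaum--Rim complex and the computation of
its Euler characteristic come from \cite{LLP}. What is new is a vanishing theorem
on singular curves, proved with Arinkin's construction of the Poincar\'e sheaf
\cite{Ari}, together with the treatment of reducible fibres and the passage to
$\T$. The last step uses Green's conjecture for curves on $K3$ surfaces \cite{AF}.

Section \ref{pencils} describes the members of a general pencil. In Section
\ref{fibres} we compute their Betti numbers, using three propositions which are
proved in Section \ref{deferred}. The resolutions are constructed in Section
\ref{scrolls}, and Section \ref{examples} contains the examples.

\subsection{Notation and conventions}
A divisor class $A$ \emph{moves} if $h^0(A)\ge2$. Sets of negative dimension are
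empty, and binomial coefficients with negative lower entry are zero. For a globally
generated line bundle $L$, the kernel of $H^0(L)\ot\O\to L$ is $M_L$. Exterior
powers of complexes are taken in the graded sense: $\wedge^j[P^0\to P^1]$ has
$\wedge^{j-a}P^0\ot S^aP^1$ in degree $a$. A curve is \emph{planar} if its embedding
dimension is everywhere at most two. It then lies on a smooth projective surface
\cite{AK}. Standard facts on linear systems on $K3$ surfaces are taken from
\cite{SD}. We also need the following results.

\begin{prop}\label{green}
{\rm(a) \cite{AF}, \cite[(3.b.7)]{Gr}} $H^1(S,\wedge^iM_L\ot L)=0$ for $i\le c$.

{\rm(b) \cite[(3.a.1)]{Gr}} If $A$ is a line bundle with $h^0(A-L)=0$, then
$H^0(S,\wedge^pM_L\ot A)=0$ for $p\ge h^0(A)$.
\end{prop}

\begin{prop}[{\cite[Thm.\ A2.10]{Ei}}]\label{BR}
Let $\phi:\W\to\V$ be a map of vector bundles of ranks $h>q$ on a Cohen--Macaulay
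variety, surjective outside a set of codimension at least $h-q+1$. Then $\ker\phi$
is resolved by $\wedge^{h-q-1}[\V^\vee\to\W^\vee]\ot\det\W\ot\det\V^\vee$, where
$\W^\vee$ sits in degree $0$.
\end{prop}

\begin{prop}[{\cite{Ha1,Ha2}, see also \cite[\S1]{Sca}}]\label{haiman}
Let $Y$ be a smooth projective surface, and $\mathfrak Y$ the reduced fibre product
of the Hilbert scheme $Y^{[j]}$ and $Y^j$ over the symmetric product. Then
$\mathfrak Y$ is Cohen--Macaulay, $\psi:\mathfrak Y\to Y^{[j]}$ is finite and flat,
and $\sigma:\mathfrak Y\to Y^j$ satisfies $R\sigma_*\O=\O$.
\end{prop}

\section{Clifford divisors and their pencils}\label{pencils}

We recall some facts from \cite[\S\S2--3]{JK}. The number $c+2$ is the minimum of
$A.B$ over all decompositions $L\sim A+B$ into moving classes, and
$h^1(A)=h^1(B)=0$ when the minimum is attained. A \emph{free Clifford divisor} is a
base point free class $D$ with smooth general member, such that $L\sim D+F$ attains
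the minimum, $D.L\le F.L$, and $h^0(D-F)=0$ unless $L\sim2D$. Free Clifford divisors
exist, and $D^2\le c+2$, with equality exactly when $L\sim2D$. Fix one, and put
\[
h=\tfrac12D^2+1,\qquad r=h+c,\qquad f=h^0(F)=g-r.
\]
Since $\wedge^iM_L^\vee=\wedge^{g-i}M_L\ot L$ and $g-c\ge h+1=h^0(D)$, Proposition
\ref{green}(b) and Serre duality give
\begin{equation}\label{h2}
H^2(\wedge^iM_L\ot F)=0\ \text{ for } i\le c,\qquad
H^2(\wedge^iM_L\ot L)=0\ \text{ for } i<g.
\end{equation}

For $X\in|D|$, let $\beta_{i,j}(X)$ be the graded Betti numbers of $\varphi_L(X)$
in its span. On any curve $X$ with line bundles $B$ and $L$, the latter globally
generated, put
\begin{align*}
\kappa_q(X,B)&=h^0(X,\wedge^qM_{L_X}\ot B)\\
&=\dim\ker\bigl(\wedge^qH^0(L)\ot H^0(B)\xrightarrow{\,d\,}
\wedge^{q-1}H^0(L)\ot H^0(B\ot L)\bigr),
\end{align*}
and $\kappa_q(X)=\kappa_q(X,\omega_X)$. Finally, following \cite{LLP}, set
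\[
t_{j,a}(h,c)=\binom ha\left[(j+1-a)\binom c{h-1-j-a}+\binom c{h-2-j-a}\right],
\]
\[
\gamma_j(h,c)=\sum_{0\le a\le j}t_{j,a}(h,c).
\]
Thus $\gamma_j=0$ unless $0\le j\le h-1$, while $\gamma_0=\binom{c+1}{h-1}$ and
$\gamma_{h-1}=h$.

\begin{lemma}\label{basic}
For every $X\in|D|$, the curve $\varphi_L(X)$ spans a $\PP^r$ and has coordinate
ring $\bigoplus_{n\ge0}H^0(X,L^n)$, and $H^1(X,L^n)=0$ for $n\ge1$. Apart from
$\beta_{0,0}$, only the $\beta_{i,i+1}$ with $1\le i\le r-1$ and the
$\beta_{i,i+2}$ with $c\le i\le r-1$ can be nonzero. For $0\le i\le r-1$ and
$j=i-c$,
\begin{equation}\label{diff}
\beta_{i,i+2}=\kappa_{h-1-j}(X),\qquad
\beta_{i,i+2}-\beta_{i+1,i+2}=\sum_{a=0}^ht_{j,a}(h,c).
\end{equation}
\end{lemma}

\begin{proof}
We have $H^1(nL-D)=0$ for $n=0,1$, and then for all $n\ge0$ by restriction to a
smooth curve in $|L|$. As $S'$ is projectively normal, the first sentence follows
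(this is \cite[Prop.\ 8.8]{JK}). With $M=M_{L_X}$, the Koszul complex now gives
\[
\beta_{i,i+1}=h^0(\wedge^iM\ot L)-\tbinom{r+1}{i+1},\qquad
\beta_{i,i+m}=h^1(\wedge^{i+1}M\ot L^{m-1})\quad(m\ge2).
\]
These vanish for $i\ge r$. They vanish for $m\ge3$ because
$\wedge^{i+1}M\ot L^{m-1}$ is a quotient of a sum of copies of $L^{m-2}$. For $i<c$
we have $H^1(X,\wedge^{i+1}M_L|_X\ot L)=0$ by Proposition \ref{green}(a) and
\eqref{h2}. Since $M$ is a quotient of $M_L|_X$, this gives $\beta_{i,i+2}=0$.

The first equation in \eqref{diff} is Serre duality. With $q=h-1-j$, both sides of
the second equal $(h-q)\binom rq-h\binom{r-1}{q-1}+\binom r{q-1}$, by Riemann--Roch
and by Vandermonde's identity respectively.
\end{proof}

\begin{lemma}\label{decomp}
If $D\sim A+B$ and both classes move, then $A.B\ge h-1$, and $A.B\ge h$ unless
$L\sim2D$. If $h\ge3$, then $\varphi_D$ is birational, except possibly when $h=3$
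and $L\sim2D$.
\end{lemma}

\begin{proof}
We have $2(c+2)\le A.(L-A)+B.(L-B)=c+2+2A.B$, so $2A.B\ge c+2\ge2h-2$. If $h\ge3$
and $\varphi_D$ is not birational, there is such a decomposition with $A.B=2$ by
\cite[Thm.\ 5.2]{SD}. (Compare \cite[Prop.\ 3.10]{JK}.)
\end{proof}

\begin{lemma}\label{members}
Assume that $h\ge3$ and that $\varphi_D$ is birational onto $\bar S\subset\PP^h$.
Every member of a general pencil in $|D|$ is integral or has the form $X=X'+Z$,
where $Z$ is the fundamental cycle over a singular point $o$ of $\bar S$. Every
singular point occurs, and:
\begin{itemize}
\item[(a)] $D'=D-Z$ is base point free, and $X'$ is smooth and irreducible of genus
$h-1$, meeting $Z$ in a divisor $z$ of degree two. The hyperplane section
$\bar X=\varphi_D(X)$ is smooth except for a node or cusp at $o$. Its normalization
is $\nu:X'\to\bar X$, and the ideal of $o$ is $\nu_*\O(-z)$.
\item[(b)] $L.Z\le2$, and if $L.Z=2$ then $D'$ is a free Clifford divisor.
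\item[(c)] If $D'\sim A+B$ and both classes move, then $A.B\ge h-2$, and
$A.B\ge h-1$ unless $L\sim2D$.
\end{itemize}
\end{lemma}

\begin{proof}
By biduality, a member that avoids the singular points of $\bar S$ has at most one
singularity, a node. It is integral because it is numerically $2$-connected. The
other members come from general hyperplanes through one of the rational double
points $o$. By \cite{Ar}, $\mathfrak m_o\O_S=\O_S(-Z)$, $Z^2=-2$, $h^0(\O_Z)=1$ and
$h^1(\O_Z)=0$. So $D'$ is base point free, with $D'^2=2h-4>0$ and $D'.Z=2$. The
integral curve $\bar X$ has arithmetic genus $h$ and geometric genus $h-1$, which
proves (a).

Part (b) follows from $D'.(L-D')=c+4-L.Z$. In (c) we have $Z.A+Z.B=2$, say
$Z.B\le1$, and we apply Lemma \ref{decomp} to $D\sim(A+Z)+B$.
\end{proof}

\begin{defn}
A member $X'+Z$ as in Lemma \ref{members} with $L.Z=2$ is called a \emph{conic
member}.
\end{defn}

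\section{The Betti numbers of the fibres}\label{fibres}

\begin{thm}\label{betti}
Let $D$ be any free Clifford divisor, and let $X\in|D|$ be integral or a member of
a general pencil. For $0\le i\le r-1$ and $j=i-c$,
\[
\beta_{i,i+2}(X)=\gamma_j(h,c),\qquad
\beta_{i+1,i+2}(X)=-\sum_{a>j}t_{j,a}(h,c),
\]
with the following two exceptions, in which $\beta_{i+1,i+2}$ is given by
\eqref{diff}:
\begin{itemize}
\item[(a)] If $L\sim2D$ and $i=c$, then $\beta_{c,c+2}(X)=\binom{2h-2}{h-1}$.
\item[(b)] If $X$ is a conic member, then
$\beta_{i,i+2}(X)=\gamma_j(h,c-1)+\gamma_j(h-1,c)$ for all $i$.
\end{itemize}
\end{thm}

\begin{cor}\label{constant}
The members of a general pencil in $|D|$ all have the same Betti numbers if and
only if $D^2\le2$ or there is no $\delta\in\Pic S$ with $\delta^2=-2$, $\delta.D=0$
and $\delta.L=2$. This holds if $D^2$ is minimal among the free Clifford divisors.
\end{cor}

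\begin{proof}
At a conic member $\beta_{c,c+2}$ exceeds its general value by
$\binom c{h-1}+\binom{c+1}{h-2}-\binom{c+1}{h-1}=\binom c{h-3}>0$. So the Betti
numbers are constant exactly when there is no conic member. A conic member gives
$\delta=Z$. Conversely, let $h\ge3$ and let $\delta$ exist. Then $L\not\sim2D$, and
$\delta$ is a positive root supported over one singular point of $\bar S$. The
fundamental cycle $Z$ is the highest root, so $L.Z\ge2$. Both assertions now follow
from Lemma \ref{members}(b).
\end{proof}

The proof of the theorem rests on three propositions. For an integral planar curve
$X$, let $\Sigma_q(X)$ be the set of subschemes of length $q$ that fail to impose
independent conditions on $H^0(\omega_X)$.

\begin{prop}\label{BN}
Let $D$ be any base point free class on a $K3$ surface with $D^2=2h-2>0$, and let
$1\le q\le h-1$. Assume that $A.B>q$ for all decompositions $D\sim A+B$ into moving
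classes. Let $X=X_0+Z\in|D|$, with $X_0$ integral, $Z\ge0$ and $D.Z=0$. Then the
subschemes $\xi\subset X\setminus Z$ of length $q$ with $H^1(\I_\xi(D))\ne0$ form a
family of dimension at most $2q-h-1$.
\end{prop}

\begin{prop}\label{integral}
Let $X$ be an integral planar curve of arithmetic genus $h\ge3$ with $\omega_X$
very ample. Let $L=\omega_X\ot F$, where $\deg F=c+2\ge3$ and either $H^1(F)=0$ or
$F=\omega_X$.
\begin{itemize}
\item[(a)] $\kappa_{h-1}(X)=\dim S^{h-1}H^0(F)$.
\item[(b)] If $1\le q\le h-2$ and $\dim\Sigma_q(X)\le2q-h-1$, then
$\kappa_q(X)=\gamma_{h-1-q}(h,c)$.
\end{itemize}
\end{prop}

\begin{prop}\label{secant}
Let $X'$ be a smooth curve of genus $h-1\ge2$, $z$ an effective divisor of degree
two, and $B=\omega_{X'}(z)$. Let $L=B\ot F$, where $H^1(F)=0$ and $\deg F=e+1$. Let
$1\le q\le h-1$, and assume:
\begin{itemize}
\item[(i)] the divisors of degree $q$ that are disjoint from $z$ and fail to impose
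independent conditions on $H^0(B)$ form a family of dimension at most $2q-h-1$;
\item[(ii)] $\dim\Sigma_m(X')\le2m-h$ for $m=q-1$ and $m=q$.
\end{itemize}
Then $\kappa_q(X',B)=\gamma_{h-1-q}(h,e)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{betti} when $h\le2$ or $\varphi_D$ is not birational]
By Lemma \ref{basic}, and since $\kappa_0=h$, in every case of the theorem it is
enough to compute $\kappa_q(X)$ for $1\le q\le h-1$. If $h=2$, the base point free
pencil trick gives $\kappa_1=h^0(F_X)$. This equals $c+1$, since
$h^1(F_X)=h^0(D-F)=0$.

By Lemma \ref{decomp} there remains the case where $h=3$, $L\sim2D$ and $\varphi_D$
is a double cover of a quadric $Q$. Then
\[
\textstyle\bigoplus_nH^0(nD)=\CC[x_0,\dots,x_3,y]/(Q,\,y^2-G)
\]
with $G$ a quartic. So $\varphi_L(X)$ is a quadric section of a cone over a
hyperplane section of the Veronese surface. Hence
$(\beta_{2,4},\beta_{3,5},\beta_{4,6})=(6,8,3)$, as required (compare
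\cite[Lemma 8.16]{JK}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{betti} in the remaining cases]
The degree $c+2$ of $F_X$ exceeds $2h-2$ unless $F\sim D$. So for integral $X$ the
result follows from Lemma \ref{decomp} and Propositions \ref{BN} and
\ref{integral}.

Let $X=X'+Z$ be as in Lemma \ref{members}. Proposition \ref{BN} for $D'$ gives
\begin{equation}\label{sigmaprime}
\dim\Sigma_m(X')\le2m-h
\end{equation}
for $m\le h-3$, and for $m=h-2$ if $L\not\sim2D$. For $m=h-1$ the inequality is
trivial.

\emph{The case $L.Z=0$.} Here $L$ descends to $\bar S$ near $o$. As $o$ is a
rational singularity and $X$ is the total transform of $\bar X$, we get
$\kappa_q(X)=\kappa_q(\bar X)$. By Proposition \ref{integral} it suffices to show
that $\dim T\le2q-h-1$ for each component $T$ of $\Sigma_q(\bar X)$ with $q\le h-2$.
Let $\xi\in T$ be general. If $o\notin\xi$, use Proposition \ref{BN}.

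If $\xi$ is not a Cartier divisor, its ideal is $\nu_*\O(-z-\xi')$ with
$\deg\xi'=q-1$. Then $H^0(\I_\xi\ot\omega_{\bar X})=H^0(\omega_{X'}(-\xi'))$, so
$\xi'\in\Sigma_{q-1}(X')$ and $\dim T\le2q-h-2$.

If $\xi$ is Cartier and contains $o$, the positive-dimensional system $|\xi|$ lies
in $T$ and has $o$ as a base point. Hence $\nu^*\xi-z\in\Sigma_{q-2}(X')$. The
fibres of $\xi\mapsto\nu^*\xi$ have dimension at most one, so $\dim T\le2q-h-3$.

\emph{The case $L.Z>0$.} Now $L\not\sim2D$. Put $B=D|_{X'}=\omega_{X'}(z)$. The
bundle $F|_{X'}$ has degree $c+2-L.Z\ge2h-3$, so it is nonspecial. By Lemma
\ref{decomp}, Proposition \ref{BN} and \eqref{sigmaprime}, Proposition \ref{secant}
applies and gives
\begin{equation}\label{kprime}
\kappa_q(X',B)=\gamma_{h-1-q}(h,c+1-L.Z).
\end{equation}

Since $\O_Z(D)$ is trivial, the ideal of $X'$ in $X$ is $\O_Z(Z)=\omega_Z$. We have
$H^0(\omega_Z)=0$, so restriction identifies $W=H^0(\omega_X)$ with $H^0(B)$, both
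having dimension $h$. Also $H^1(\omega_Z\ot L)=H^0(Z,L^{-1})^\vee=0$, because $L_Z$
is globally generated and nontrivial and $h^0(\O_Z)=1$. So $V=H^0(X,L)$ maps onto
$H^0(X',L)$. The kernel of this map, like that of
$H^0(\omega_X\ot L)\to H^0(B\ot L)$, is $H^0(\omega_Z\ot L)$, of dimension $L.Z-1$.
If $L.Z=1$ we conclude that $\kappa_q(X)=\kappa_q(X',B)$, and \eqref{kprime}
finishes the proof.

Let $L.Z=2$, and let $v_0\in V$ be a nonzero section vanishing on $X'$. Denote by
$V''\subset V$ and $W'\subset W$ the sections vanishing on $Z$, so that
$W'=H^0(\omega_{X'})$. Choose decompositions
\[
V=V'\oplus\CC v_0\ \text{ with }V''\subset V',\qquad W=W'\oplus\CC\eta.
\]
The section $\eta$ has no zeros on $Z$. Thus $v_0W'=0$ and $v_0\eta\ne0$.

Suppose that $\alpha\in\wedge^mV'\ot W$ satisfies $d\alpha=0$ on $X'$. Restricting
this equation to $z$ shows that the coefficient of $\eta$ in $\alpha$ lies in
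$\wedge^mV''$. So $d\alpha$ vanishes on $Z$ as well, and hence on $X$.

Write an element of $\wedge^qV\ot W$ as $\alpha+v_0\wedge\alpha'$, with
$\alpha\in\wedge^qV'\ot W$ and $\alpha'\in\wedge^{q-1}V'\ot W$. It is a cycle
exactly when $d\alpha'=0$ and $d\alpha+v_0\alpha'=0$. By the preceding paragraph,
this means that $\alpha$ and $\alpha'$ are cycles on $X'$ and $v_0\alpha'=0$. The
last condition says that $\alpha'\in\wedge^{q-1}V'\ot W'$. Therefore
\[
\kappa_q(X)=\kappa_q(X',B)+\kappa_{q-1}(X').
\]
Since $X'$ is an integral member of the free Clifford divisor $D'$ and
$L\not\sim2D'$, the last term is $\gamma_{h-1-q}(h-1,c)$. With \eqref{kprime} this
gives (b).
\end{proof}

\section{Deferred proofs}\label{deferred}

\subsection{Special subschemes of the members of $|D|$}
The next argument uses the sheaves of Lazarsfeld \cite{La} and the symplectic form
of Mukai \cite{Mu1}. When $D$ generates $\Pic S$, the Brill--Noether theorem for
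all members of $|D|$ is due to Bayer \cite{Ba}.

\begin{proof}[Proof of Proposition \ref{BN}]
By Serre duality each $\xi$ in the statement has a nonsplit extension
\begin{equation}\label{ext}
0\to\O_S\xrightarrow{\,s\,}G\to\I_\xi(D)\to0.
\end{equation}
The sheaf $G$ is torsion free. The equation of $X$ lifts to $s'\in H^0(G)$, and
$s\wedge s'$ defines $X$.

Consider any exact sequence $0\to\I_1(A)\to G\to\I_2(B)\to0$, where $\I_1$ and
$\I_2$ are ideals of finite colength. Then $A+B\sim D$ and $A.B\le q$. We claim that
$A$ does not move. Otherwise $h^0(B)\le1$, so a nonzero combination of $s$ and $s'$
lies in $\I_1(A)$. Its divisor is contained in $X$, and it contains $X_0$ because
$Z$ does not move. Hence the unique member $B_0$ of $|B|$ satisfies $B_0\le Z$.

The section $s$ does not vanish on a curve, so it maps to the equation of $B_0$.
Thus $\O_S\oplus\I_1(A)$ embeds in $G$, and the cokernel $R$ is an
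$\O_{B_0}$-module. We also have $R=\I_\xi(D)/\I_1(A)$. Since $\xi$ misses $Z$, the
sheaf $R$ is a quotient of $\O_{B_0}(D)$, and $H^1(D)=H^2(A)=0$ gives $H^1(R)=0$.
But \eqref{ext} splits over $\I_1(A)$, so its class comes from
$\operatorname{Ext}^1(R,\O_S)=H^1(R)^\vee$. This contradiction proves the claim.

As $A^2+B^2\ge2h-2-2q\ge0$ and $A^2-B^2=(A-B).D$, Riemann--Roch and the claim give
$A.D<B.D$. So $G$ is slope stable with respect to $D$, and in particular simple. The
claim also shows that independent sections of $G$ have nonzero exterior product.
Hence
\begin{equation}\label{det}
\det:\Gr(2,H^0(G))\to|D|
\end{equation}
is a morphism. It is given by Pl\"ucker sections, so it is finite. For a given $G$,
the section $s$ therefore lies in one of finitely many two-dimensional spaces.

Let $T$ be a smooth affine variety contained in our family, small enough to carry a
family $\mathcal G$ of extensions \eqref{ext}. It maps to the moduli space of simple
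sheaves with fibres of dimension at most one. That space is smooth and symplectic of
dimension $2(2q-h-2)$ \cite{Mu1}. Up to a constant, the symplectic form pulls back to
the image of the $2$-form of $S$ under the correspondence
$\operatorname{ch}_2(\mathcal G)$ \cite[\S\S10.3--10.4]{HL}, and only the cycle of
the universal subscheme contributes to it. Over an \'etale cover of an open subset
of $T$, this cycle is a sum of graphs of maps to the curve $X_0$. So the form
vanishes. The image of $T$ is thus isotropic, and $\dim T\le(2q-h-2)+1$.
\end{proof}

\subsection{A vanishing theorem on singular curves}
Let $X$ be an integral curve of arithmetic genus $h$ on a smooth projective surface
$Y$. The Hilbert scheme $X^{[q]}$ is an integral local complete intersection of
dimension $q$ \cite{AIK}. Let $\Xi\subset X^{[q]}\times X$ be the universal
subscheme and $p$ the first projection. For a line bundle $A$ on $X$ put
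\[
A^{[q]}=p_*(A\ot\O_\Xi),\qquad N_A=\det A^{[q]},\qquad \bI_A=Rp_*(A\ot\I_\Xi).
\]
Let $T_A$ be the pull-back of the line bundle induced by $A^{\boxtimes q}$ on the
symmetric product, so that $N_{A\ot B}=N_A\ot T_B$. Since $X^{[q]}$ is the zero
scheme of a section of $\O_Y(X)^{[q]}$ on $Y^{[q]}$, its dualizing sheaf is
$N_\omega$, where $\omega=\omega_X$. The object $\bI_A$ is a complex of vector
bundles in degrees $0$ and $1$. Its cohomology in degree $0$ is the kernel $\K_A$ of
$H^0(A)\ot\O\to A^{[q]}$.

For smooth curves, direct images like those in the next proof appear in \cite{NP}.
The sheaf $\Q$ is taken from \cite{Ari}.

\begin{lemma}\label{recip}
For all line bundles $A$, $B$ on $X$ and all $q,j\ge0$,
\[
R\Gamma(X^{[q]},N_A\ot\wedge^j\bI_B)\simeq R\Gamma(X^{[j]},N_B\ot\wedge^q\bI_A).
\]
\end{lemma}

\begin{proof}
Let $\iota:\Omega\hookrightarrow X^{[q]}\times X^{[j]}$ be the open set of pairs
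$(\xi,\zeta)$ having no singular point of $X$ in common. On $\Omega$ the resultant
defines the Cartier divisor $\Delta$ of pairs that meet. We show that
\begin{equation}\label{kernel}
R\,\mathrm{pr}_{1*}\bigl(\iota_*\O(-\Delta)\ot\mathrm{pr}_2^*N_B\bigr)
\simeq\wedge^j\bI_B.
\end{equation}
By symmetry, both sides of the lemma are then the cohomology of
$\iota_*\O(-\Delta)\ot(N_A\boxtimes N_B)$.

Regard $\cS=B\ot\I_\Xi$ as a sheaf on $X^{[q]}\times Y$. It is flat over $X^{[q]}$
with pure one-dimensional fibres, so locally it has a free resolution of length one.
Use $\psi$ and $\sigma$ of Proposition \ref{haiman}, multiplied by the identity of
$X^{[q]}$. Then $L\sigma^*\cS^{\boxtimes j}$ is locally a free complex of length $j$
on the Cohen--Macaulay variety $X^{[q]}\times\mathfrak Y$, and it is exact where
$\zeta\in Y^{[j]}$ is not supported on $X$.

Subschemes of $Y$ of length $m\ge1$ supported at a fixed point depend on $m-1$
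parameters \cite{Br}. So the $\zeta$ supported on $X$ form a set of dimension $j$,
and those which also contain a given point form a set of dimension at most $j-1$. By
the acyclicity lemma, $L\sigma^*\cS^{\boxtimes j}$ is a Cohen--Macaulay sheaf of
dimension $q+j$. The same holds for the anti-invariant summand
\[
\Q=(\psi_*\sigma^*\cS^{\boxtimes j})^{\mathrm{sgn}}
\qquad\text{on }X^{[q]}\times Y^{[j]}.
\]
Since $R\sigma_*\O=\O$, the projection and K\"unneth formulas give
$R\,\mathrm{pr}_{1*}\Q=(\bI_B^{\ot j})^{\mathrm{sgn}}=\wedge^j\bI_B$.

It remains to identify $\Q$. The variety $\mathfrak Y$ is a closed subscheme of the
$j$th fibre power of the universal family over $Y^{[j]}$. So $\Q$ is a quotient of
$\wedge^j\cS^{[j]}$, where $\cS^{[j]}$ is the direct image of the restriction of
$\cS$ to that family. Remove the closed set of pairs $(\xi,\zeta)$ in which $\zeta$
is supported on $X$ and shares a singular point of $X$ with $\xi$. This set has
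dimension at most $q+j-2$.

Near any remaining point of the support of $\Q$, the sheaf $\cS^{[j]}$ is the
cokernel of multiplication by an equation of $X$ on the rank $j$ bundle
$\O_Y^{[j]}$. Its $j$th exterior power is a line bundle on the scheme where this map
vanishes, namely the line bundle $N_B(-\Delta)$ on $\Omega$. The surjection onto $\Q$
is an isomorphism where $\zeta$ is reduced, and so on all of the integral scheme
$\Omega$. Finally, $\Q$ has depth at least two along the removed set. Hence
$\Q=\iota_*(N_B(-\Delta))$, which proves \eqref{kernel}.
\end{proof}

If $L$ is globally generated and nonspecial on $X$, then $\bI_L=M_L$ on $X^{[1]}$,
and the case $j=1$ reads
\begin{equation}\label{voisin}
R\Gamma(X^{[q]},\bI_B\ot N_L)\simeq R\Gamma(X,\wedge^qM_L\ot B),\qquad
\kappa_q(X,B)=h^0(\K_B\ot N_L).
\end{equation}
Let $\bJ=[H^0(\omega)\ot\O\to\omega^{[q]}]$, in degrees $0$ and $1$. For $X$ smooth
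and $F$ nonspecial, the next lemma follows from \cite[Prop.\ 3.1]{LLP}, a
counterpart of a theorem of Rathmann \cite{Ra}.

\begin{lemma}\label{vanish}
Assume that $H^1(F)=0$, or that $F=\omega$ and $j\ge1$. Then
$H^m(X^{[q]},\wedge^j\bJ^\vee\ot T_F)=0$ for all $m>0$.
\end{lemma}

\begin{proof}
Put $A=\omega\ot F^{-1}$. By Serre duality we must show that $\wedge^j\bJ\ot N_A$
has no cohomology in degrees below $q$. Write $\bI_\omega=[P^0\to P^1]$. Then
$\bJ\simeq[P^0\to P']$, where $P'$ is the kernel of the surjection
$P^1\to H^1(\omega)\ot\O=\O$. The exact sequences
$0\to S^aP'\to S^aP^1\to S^{a-1}P^1\to0$ give a triangle
\[
\wedge^j\bJ\to\wedge^j\bI_\omega\to(\wedge^{j-1}\bI_\omega)[-1].
\]
If $H^0(A)=0$, or if $A=\O_X$ and $n\ge1$, then $\bI_A$ is a vector bundle on
$X^{[n]}$ placed in degree $1$. So $\wedge^q\bI_A$ sits in degree $q$, and by Lemma
\ref{recip} the complex $\wedge^n\bI_\omega\ot N_A$ has no cohomology below degree
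$q$. If $A=\O_X$ and $n=0$, its cohomology is $\wedge^qR\Gamma(\O_X)$, which starts
in degree $q-1$. Apply this with $n=j$ and $n=j-1$.
\end{proof}

Put $\chi_{q,j}(h,c)=\chi(\wedge^j\bJ^\vee\ot T_F)$, where $\deg F=c+2$. The
following computation is that of \cite[Prop.\ 3.5]{LLP}.

\begin{lemma}\label{euler}
This number depends only on $q,j,h,c$. It satisfies
\[
\chi_{q,j}(h,c)=\chi_{q,j}(h-1,c-1)+\chi_{q,j-1}(h-1,c+1),
\]
and it equals $\gamma_j(h,c)$ when $q+j=h-1$.
\end{lemma}

\begin{proof}
The pair $(X,F)$ can be smoothed, and the relative Hilbert scheme is flat
\cite{AIK}. So we may take $X$ smooth. By \cite[Chs.\ VII--VIII]{ACGH},
\[
c_1(T_F)=(c+2)x,\qquad
\operatorname{ch}\bJ^\vee=1+\sum_{a=1}^he^{x+\theta_a}-(q+1)e^x.
\]
Here $\theta_a^2=0$, and a product of distinct $\theta_a$ with a power of $x$ has
integral $1$ in degree $q$. The Todd class of $X^{[q]}$ is inverse to that of
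$\bJ^\vee$. With $y=e^x=1+w$, Riemann--Roch gives
\begin{align*}
\sum_j\chi_{q,j}(h,c)\,v^j
&=(1+v)\operatorname*{Res}_{x=0}
\frac{e^{(c+2)x}(ve^x+e^{-x})^h\,dx}{\bigl((1+ve^x)(1-e^{-x})\bigr)^{q+1}}\\
&=(1+v)\,[w^q]\,\frac{y^{c+2+q-h}(1+vy^2)^h}{(1+vy)^{q+1}}.
\end{align*}
Splitting off one factor $1+vy^2$ gives the recursion. For $j=h-1-q$, expand the
power of $1+vy^2=(1+vy)+vwy$. The coefficient of $v^j$ becomes
$[w^q]\sum_{a\le j}\binom haw^ay^c(j+1-a+w)=\gamma_j(h,c)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{integral}]
(b) Put $j=h-1-q\ge1$. By Proposition \ref{BR},
$\K_\omega\ot N_L\simeq\wedge^j\bJ^\vee\ot T_F$. Now use \eqref{voisin} and Lemmas
\ref{vanish} and \ref{euler}.

(a) For smooth curves this is \cite[Thm.\ 1.3]{LLP}. Put $q=h-1$. The maximal minors
of the evaluation map give an inclusion $T_F\subseteq\K_\omega\ot N_L$, which is an
equality outside $\Sigma_q(X)$. Let $\Omega$ consist of the $\xi\notin\Sigma_q(X)$
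whose part at the singular points has length at most one. It embeds as an open subset
of the symmetric product, which is Cohen--Macaulay.

The complement has codimension at least two. Indeed, a singular point and $q-1$
general points are linearly independent in the canonical embedding. And a
$(q-1)$-dimensional family of dependent divisors on the smooth locus would have a
member in the general hyperplane section, against the general position theorem.
Therefore
\[
S^qH^0(F)\subseteq H^0(\K_\omega\ot N_L)\subseteq H^0(\Omega,T_F)=S^qH^0(F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{secant}]
The evaluation map of $B$ degenerates at all divisors containing $z$, so we first
modify it. Write $\omega=\omega_{X'}$ and $H^0(B)=H^0(\omega)\oplus\CC\eta$. The
form $\eta$ has polar divisor $z$. The determinant of
$\omega^{[q]}\hookrightarrow B^{[q]}$ is the canonical section of $T_z$, and it
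annihilates the cokernel. So evaluation restricts to a map
\[
\phi:\W=(H^0(\omega)\ot\O)\oplus T_z^{-1}\eta\longrightarrow\omega^{[q]}.
\]
If a local section $\alpha+u\eta$ of $H^0(B)\ot\O$ lies in $\K_B$, then $u$ cancels
the pole of $\eta$ at a general divisor through any point of $z$. Hence
$u\in T_z^{-1}$, and $\ker\phi=\K_B$.

Let $T$ be a component of the locus where $\phi$ is not onto. If its general member
misses $z$, then $\dim T\le2q-h-1$ by (i). Otherwise $T\subseteq\Sigma_q(X')$
consists of divisors through a fixed point $x$. Either $x$ is a base point of $|\xi|$
for general $\xi\in T$, so that $\xi-x\in\Sigma_{q-1}(X')$, or $T$ is not a component
of $\Sigma_q(X')$. In both cases (ii) gives $\dim T\le2q-h-1$.

By Proposition \ref{BR}, with $j=h-1-q$,
\[
\K_B\ot N_L\simeq\wedge^j[(\omega^{[q]})^\vee\to\W^\vee]\ot T_F.
\]
This complex is an extension of $\wedge^j\bJ^\vee\ot T_F$ by
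$\wedge^{j-1}\bJ^\vee\ot T_{F(z)}$. By Lemma \ref{vanish} neither has higher
cohomology. So Lemma \ref{euler} gives
\[
\kappa_q(X',B)=\chi_{q,j}(h-1,e-1)+\chi_{q,j-1}(h-1,e+1)=\gamma_j(h,e).\qedhere
\]
\end{proof}

\section{Resolutions in smooth and singular scrolls}\label{scrolls}

Let $\{D_\lambda\}$ be any pencil spanned by two smooth members of $|D|$ that meet
transversally. Let $\tilde S$ be the blow-up of its base points and
$\pi:\tilde S\to\PP^1$ the fibration. We omit pull-backs from the notation. The
bundle $\E=\pi_*L$ has rank $r+1$ and degree $f$, and
\begin{equation}\label{steiner}
0\to H^0(F)\ot\O(-1)\to H^0(L)\ot\O\to\E\to0.
\end{equation}
Put $\T_0=\PP(\E)\subset\PP^g\times\PP^1$, with projections $\tau:\T_0\to\T$ and
$\pi:\T_0\to\PP^1$. The image of $\tilde S$ in $\T_0$ is $S''$. By Lemma \ref{basic}
its fibres are the $\varphi_L(D_\lambda)$, and the derived direct image of
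$\O_{\tilde S}$ is $\O_{S''}$. Set
\[
b_{i,j}=\max_\lambda\beta_{i,j}(D_\lambda).
\]
For a general pencil these numbers are given by Theorem \ref{betti}. They are those
of a conic member if there is one, and those of a smooth member otherwise.

\begin{thm}\label{resol}
Let $D$ be any free Clifford divisor and $\{D_\lambda\}$ any pencil as above.
\begin{itemize}
\item[(a)] There are exact sequences
\begin{equation}\label{shape}
\begin{gathered}
0\to\cP_{r-1}\to\cdots\to\cP_1\to\O_{\T_0}\to\O_{S''}\to0,\\
0\to\A_i(-(i+1)\H)\to\cP_i\to\B_i(-(i+2)\H)\to0,
\end{gathered}
\end{equation}
where $\A_i$ and $\B_i$ are sums of line bundles $\O(b\F)$, of ranks $b_{i,i+1}$ and
$b_{i,i+2}$. Smaller ranks are impossible.
\item[(b)] There are integers $\varepsilon_i\ge0$, zero unless
$c<i\le c+\frac h2-1$, and sequences \eqref{shape} with ranks
$b_{i,i+1}+\varepsilon_i$ and $b_{i,i+2}+\varepsilon_{i+1}$ in which all $b\ge-1$.
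These sequences stay exact under $\tau_*$, so that
\[
0\to\tau_*\cP_{r-1}\to\cdots\to\tau_*\cP_1\to\O_\T\to\O_{S'}\to0
\]
is a resolution of the projective model in its scroll.
\end{itemize}
\end{thm}

Let $\I$ be the ideal of $S''$ and $\M$ the kernel of $\pi^*\E\to\O(\H)$. For
$n\ge1$, Lemma \ref{basic} shows that $\I_n=R\pi_*\I(n\H)$ is a vector bundle, and
$\I_1=0$. For $1\le i\le r+1$ the Koszul complex gives
\[
\bR_i:=R\pi_*(\I\ot\wedge^{i-1}\M(2\H))\simeq
[\wedge^{i-1}\E\ot\I_2\to\wedge^{i-2}\E\ot\I_3\to\cdots].
\]
The fibre of this complex at $\lambda$ has cohomology of dimension
$\beta_{i,i+1}(D_\lambda)$ in degree $0$, of dimension $\beta_{i-1,i+1}(D_\lambda)$
in degree $1$, and none elsewhere. Complexes on $\PP^1$ split, so
\[
\bR_i\simeq\N_i\oplus\N'_{i-1}[-1].
\]
Here $\N_i$ is a vector bundle whose rank is the general value of $\beta_{i,i+1}$,
and $\N'_{i-1}$ is a coherent sheaf with fibres of dimension
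$\beta_{i-1,i+1}(D_\lambda)$. We define
\[
\varepsilon_i=h^1(\PP^1,\N_i).
\]

\begin{prop}\label{positive}
We have $H^1(\N'_i)=0$ for all $i$, and $\varepsilon_i=0$ unless
$c<i\le c+\frac h2-1$.
\end{prop}

\begin{proof}
Since $\bR_{r+1}=0$, let $i\le r$. From $\I_1=0$ we get
$\bR_i\simeq R\pi_*(\I\ot\wedge^i\M(\H))[1]$, and hence a triangle
\begin{equation}\label{triangle}
\wedge^{i+1}\E\to R\pi_*(\wedge^i\M|_{\tilde S}\ot L)\to\bR_i.
\end{equation}
As $\E$ is globally generated, it follows that
\[
H^1(\N_i)\subseteq H^1(\tilde S,\wedge^i\M\ot L),\qquad
H^1(\N'_{i-1})=H^2(\tilde S,\wedge^i\M\ot L).
\]
On $\tilde S$, the sequence \eqref{steiner} gives
$0\to H^0(F)\ot\O(-\F)\to M_L\to\M\to0$, and so an exact sequence
\[
H^0(F)\ot\wedge^{i-1}M_L\ot L(-\F)\to\wedge^iM_L\ot L\to\wedge^i\M\ot L\to0.
\]
The middle term has no $H^2$ by \eqref{h2}, which proves the first assertion. For
$i\le c$ it has no $H^1$ by Proposition \ref{green}(a). The left term then has no
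$H^2$, by \eqref{h2} and the relation $L-\F\sim F+K_{\tilde S}$. So $\varepsilon_i=0$
for $i\le c$.

Now let $i=c+j+1>c+\frac h2-1$ with $j\ge0$, so that $h\le2j+3$. The sum
$\sum_{a>j}t_{j,a}$ has no nonzero term if $h<2j+3$, and it is
$\binom h{j+1}-\binom h{j+2}=0$ if $h=2j+3$. By Theorem \ref{betti} we get $\N_i=0$,
unless $L\sim2D$ and $j=0$.

In that case $h=3$, $c=2$ and $i=3$. The bundle $\V=\pi_*D$ is globally generated of
rank three. The linear strand of each fibre is the resolution of the $2\times2$
minors of the symmetric matrix $\V\ot\V\to\E$. Thus
$\N_3=\wedge^2\V\ot(\det\V)^2$, and $\varepsilon_3=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resol}]
Suppose that we have chosen complexes of vector bundles on $\PP^1$, in degrees $0$
and $1$, with
\begin{equation}\label{twoterm}
\bR_i\simeq[\A_i\to\B_{i-1}]\quad(1\le i\le r),\qquad\B_0=\A_r=0.
\end{equation}
We claim that they occur in a resolution \eqref{shape}. Beilinson's resolution
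\cite{Be} of the diagonal of $\T_0\times_{\PP^1}\T_0$ has terms
$\O(-p\H)\boxtimes\wedge^p\M$. Applied to $\I(2\H)$, it filters $\I$ in the derived
category, with successive quotients $\bR_i(-(i+1)\H)[i-1]$ for $i=1,\dots,r$. Refine
the filtration by the triangles $\B_{i-1}[-1]\to\bR_i\to\A_i$. The quotients become,
in this order,
\[
\A_1(-2\H),\quad\B_1(-3\H),\quad\A_2(-3\H)[1],\quad\B_2(-4\H)[1],\quad\dots
\]
Grouping them in pairs gives a filtration with quotients $\cP_i[i-1]$, where $\cP_i$
is an extension as in \eqref{shape}. The spectral sequence of this filtration has a
single row, which is therefore a resolution $\cP_\bullet\to\I$.

Conversely, for $0\le p,p'\le r$ the complex $R\pi_*(\wedge^p\M(-p'\H))$ is $\O[-p]$
if $p=p'$ and zero otherwise. So every resolution \eqref{shape} yields
\eqref{twoterm}, and its ranks are at least the Betti numbers of each fibre.

For (a), suppose that the torsion of $\N'_{i-1}$ needs $m$ generators at some point
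and no more at any point. It is then a sum of $m$ cyclic sheaves, hence the cokernel
of a map $\O^m\to\bigoplus_{a=1}^m\O(d_a)$ with $d_a>0$. Take
\[
\A_i=\N_i\oplus\O^m,\qquad
\B_{i-1}=(\N'_{i-1}/\text{torsion})\oplus\textstyle\bigoplus_a\O(d_a).
\]
These have ranks $b_{i,i+1}$ and $b_{i-1,i+1}$.

For (b), replace each summand $\O(-n)$ of $\N_i$ with $n\ge2$ by the
quasi-isomorphic complex $[\O(-1)^n\to\O^{n-1}]$. This raises the ranks of $\A_i$
and $\B_{i-1}$ by $\varepsilon_i$, and by Proposition \ref{positive} all summands now
have degree at least $-1$. For $b\ge-1$ the sheaf $\O_{\T_0}(a\H+b\F)$ has no higher
direct images under $\tau$, being a quotient of $\O_\T(a)\boxtimes\O_{\PP^1}(b)$. Also
$\tau_*\O_{\T_0}=\O_\T$, and $R\tau_*\O_{S''}=\O_{S'}$ because $S'$ has rational
singularities. All the terms of \eqref{shape} are thus acyclic for $\tau_*$, and
exactness is preserved.
\end{proof}

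\begin{rem}\label{minimal}
If the Betti numbers are constant, the differential in \eqref{twoterm} vanishes for
every resolution with the ranks in (a), so that $\A_i\simeq\N_i$ and
$\B_i\simeq\N'_i$. The numerical hypothesis of \cite[Prop.\ 8.29]{JK} then says
exactly that all $\varepsilon_i=0$. In particular, the hypothesis of
\cite[Prop.\ 7.2(c)]{JK} holds for every $c$.
\end{rem}

\section{Two examples}\label{examples}

\begin{exa}\label{conic}
Conic members occur for every $h\ge3$. By \cite[Props.\ 1.4 and 1.5]{JK} there is a
$K3$ surface with $\Pic S=\ZZ D\oplus\ZZ\Gamma$, where $D$ is nef, $D^2=2h-2$, and
$\Gamma$ is a smooth rational curve with $D.\Gamma=0$. All degrees with respect to
the primitive class $D$ are divisible by $2h-2$. So $D$ is base point free and
$\varphi_D$ is birational. As in Lemma \ref{members}, $D-\Gamma$ is base point free,
and hence so is $L=3D-\Gamma$.

A decomposition of $L$ into moving classes has summands $D+b\Gamma$ and
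$2D-(b+1)\Gamma$, whose product is $2D^2+2b(b+1)$. Hence $g=9h-9$ and $c=4h-6$, and
$D$ is a free Clifford divisor. Since $L.\Gamma=2$, the Betti numbers are not
constant.

For $h=3$ we have $D^2=4$ and $r=9$, and $(\beta_{6,8},\beta_{7,8})$ jumps from
$(21,0)$ to $(22,1)$. The extra syzygy can be seen directly. The curve $X'+\Gamma$
lies in the union of the hyperplane spanned by $X'$ and the plane of the conic
$\Gamma$. This union has ideal $x_0(y_1,\dots,y_7)$, whose linear resolution has
length seven. A hyperplane section of $X'+\Gamma$ is not in general position, so
\cite[Lemma 8.12]{JK} fails for it, and with it \cite[Prop.\ 8.15(b) and
Cor.\ 8.18]{JK}. No conic member exists for $g\le10$: there $D^2\ge4$ implies that
$L\sim2D$, or that $D$ is the only free Clifford divisor
\cite[Props.\ 3.7 and 3.8]{JK}.
\end{exa}

\begin{exa}\label{genus29}
Let $\Pic S=\ZZ D$ with $D^2=14$, and $L=2D$. Then $g=29$, $c=12$, $h=8$, $r=20$ and
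$f=9$. All members of $|D|$ are integral, so they have the same Betti numbers. We
show that $\varepsilon_{15}$ vanishes for a general pencil, but not for all pencils.
By Remark \ref{minimal}, the hypothesis of \cite[Prop.\ 8.29]{JK} can therefore
fail. Moreover the twists depend on the pencil, which answers a question in
\cite[Rem.\ 8.25]{JK}.

Let $\C$ be the cokernel of $H^0(D)\ot\O\to D^{[5]}$ on $S^{[5]}$, and let
$\mathcal X\subset S^{[5]}\times\PP^1$ be the relative Hilbert scheme of the pencil.
We have $\omega_\pi=D+\F$ and $\wedge^{15}\M\ot L=\wedge^5\M^\vee(9\F)$ on
$\tilde S$. By \eqref{triangle} and duality,
\[
\varepsilon_{15}=h^0(\PP^1,\mathcal R(-11)),\qquad
\mathcal R=R^1\pi_*(\wedge^5\M\ot\omega_\pi).
\]
The proof of Lemma \ref{recip} applies unchanged to our family of integral curves on
$S$. It gives $\mathcal R=R^1\pi_*(\bI_\omega\ot N_L)$ and $R\pi_*N_L=\wedge^5\E$ on
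$\mathcal X$. By Propositions \ref{BN} and \ref{BR} and Lemma \ref{vanish},
$\K_\omega\ot N_L$ has no higher direct images. The triangle
$\bJ\to\bI_\omega\to\O[-1]$ thus gives an exact sequence
\[
0\to\pi_*(\C|_{\mathcal X}\ot N_L)(1)\to\mathcal R\to\wedge^5\E.
\]
As $\E$ is globally generated of degree $9$, we conclude that
\[
\varepsilon_{15}=h^0(\mathcal X,\C\ot N_L(-10\F)).
\]

Let $G$ be the rigid stable bundle of rank two with $c_1=D$ and $c_2=5$. It is
globally generated, with $h^0=6$ and $h^1=h^2=0$ \cite{Mu2}. Every nonsplit extension
\eqref{ext} with $q=5$ is stable, hence isomorphic to $G$, and then
$h^1(\I_\xi(D))=1$. As $G$ is simple and rigid, $\C$ is a line bundle on the space
$\PP^5\subset S^{[5]}$ of zero schemes of sections of $G$, which is the space used in
\cite{Vo}. On $\PP^5\times S$ we have
\[
0\to\O_{\PP^5}(-2)\to G\ot\O_{\PP^5}(-1)\to\I_\Xi(D)\to0.
\]
So $\C=\O(-2)$, and $N_L$ has degree $\chi(G(D))-2\chi(D)=16$ on $\PP^5$. The same
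sequence identifies $\mathcal X\cap(\PP^5\times\PP^1)$ with the scheme of flags
$\CC s\subset U\subset H^0(G)$ for which $\det U$ belongs to the pencil.

Let $C\subset\Gr(2,6)$ be the inverse image of the pencil under the finite map
\eqref{det}, and $U$ the tautological subbundle. Then $C$ is a linear section of
dimension one and degree $14$, with $\omega_C=\O(1)$. We obtain
\[
\varepsilon_{15}=h^0(C,S^{14}U^\vee(-10))=h^1(C,S^{14}U^\vee(-3)).
\]

For a general pencil, $C$ is a smooth canonical curve of genus $8$ without a $g^1_4$
\cite{Mu3}. It spans a $\PP^7$, so the planes it parametrizes have no common vector.
Hence every quotient line bundle of $U^\vee|_C$ is nontrivial and globally generated,
and has degree at least $5$. The slopes of $S^{14}U^\vee(-3)$ are then at least
$70-42>\deg\omega_C$, and $\varepsilon_{15}=0$.

Now take three general sections $s_1,s_2,s_3$ of $G$. By Bertini's theorem
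$s_1\wedge s_2$ and $s_1\wedge s_3$ define smooth curves meeting transversally. For
the pencil they span, $C$ contains the line
$\Lambda=\{U:s_1\in U\subset\langle s_1,s_2,s_3\rangle\}$, on which $U^\vee$ has a
trivial quotient. So $S^{14}U^\vee(-3)$ maps onto $\O_\Lambda(-3)$, and
$\varepsilon_{15}>0$.
\end{exa}

\end{document}
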